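\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}

\title{A Short Proof of the Edge Bound for Fan-Crossing Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A drawing of a graph is \emph{fan-crossing free} if no edge crosses
  two edges that share an endpoint. Cheong, Har-Peled, Kim, and Kim
  showed that such a drawing on $n$ vertices has at most $4n-8$ edges,
  at most $4n-9$ if the edges are straight, and that both bounds are
  tight for $n\geq 10$. We give a short proof of their theorem. We draw
  the edges one at a time, stopping each from both ends as soon as it
  hits something already drawn, and apply Euler's formula once.
\end{abstract}

\section{Introduction}

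In a \emph{topological graph} the vertices are points in the plane, and
each edge is a Jordan arc that joins two vertices and avoids all
others. All our topological graphs are \emph{simple}: two edges share
at most one point, which is a common endpoint or a proper crossing. We
also assume that no three edges cross at the same point. A small
perturbation achieves this without changing which pairs of edges cross
(if the edges are straight, we perturb the vertices).

A \emph{fan crossing} consists of two edges with a common endpoint and
a third edge that crosses both. A topological graph without one is
\emph{fan-crossing free}. How many edges can it have?

The simplest examples are the \emph{$1$-planar} graphs, in which no
edge is crossed twice. They have at most $4n-8$ edges on $n$
vertices~\cite{BSW,PT}, and Didimo~\cite{Did} lowered this to $4n-9$
for straight edges; see Ackerman~\cite{Ack} for a short proof. In a
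fan-crossing free graph an edge can be crossed arbitrarily often.
Nevertheless, Cheong, Har-Peled, Kim, and Kim proved that the same
bounds hold.

\begin{theorem}[Cheong et al.~\cite{CHKK}]\label{thm:main}
  Let $G$ be a fan-crossing free graph with $n\geq 3$ vertices and $m$
  edges. Then $m\leq 4n-8$, and $m\leq 4n-9$ if all edges are straight.
  For every $n\geq 10$, each of the two bounds is attained.
\end{theorem}

Their proof, the only earlier one we know, fixes a maximal plane
subgraph and replaces every other edge by two \emph{arrows}, its end
pieces up to the first crossing with that subgraph. These arrows still
cross one another. They are counted face by face, using an induction
with seven auxiliary properties for long arrows, a separate argument
for short ones, and a bridge construction for faces with holes.

A much shorter argument is known for straight-line drawings in which
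all crossings are at right angles. One turns the crossings into
vertices, notes that every triangular face has at least two original
vertices, and obtains $4n-8$ from Euler's formula. This is due to
Dujmovi\'c et al.~\cite{DGMW} and Fulek et al.~\cite[Theorem~3]{FKM},
and follows the discharging method of Ackerman and Tardos~\cite{AT}.
The Density Formula of Kaufmann et al.~\cite{KKKRSU} is a general form
of such counts. The argument does not apply to fan-crossing free graphs
as it stands, since three pairwise crossing edges can bound a triangle
that has no original vertex at all.

We borrow the arrows from the first proof and the count from the
second. What we add is one rule: \emph{the arrows are drawn in turn,
and each also stops at the earlier ones}. Stopping curves at the traces
of others is familiar from computational geometry, for instance from
motorcycle graphs~\cite{EE}. Here it forces every cycle to pass through
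an original vertex, which removes the obstacle. No induction and no
reduction to connected graphs is needed. We rely on just two facts
about plane graphs: Euler's formula, and that if there is more than one
face, then the boundary of every face contains a cycle.

\paragraph{Paper organization.}
Section~\ref{sec:arrows} builds a plane graph from $G$ and examines its
cycles. Section~\ref{sec:upper} derives both upper bounds.
Section~\ref{sec:lower} gives the matching constructions and, as a
by-product, the structure of the extremal graphs.
Section~\ref{sec:conclusions} has some closing remarks.

\section{Drawing edges in turn: Arrows and corners}
\label{sec:arrows}

Let $G$ be a fan-crossing free graph with $n\geq3$ vertices, and let
$e_1,\dots,e_m$ be its edges in any order. We start with the set $D_0$
of vertices, and obtain $D_i$ from $D_{i-1}$ as follows.
\begin{itemize}
\item If the interior of $e_i$ misses $D_{i-1}$, we add all of $e_i$.
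\item Otherwise $e_i$ is \emph{blocked}. From each of its endpoints we
  follow $e_i$ up to the first interior point that lies in $D_{i-1}$,
  and we add only these two pieces. We call them \emph{arrows}, and the
  points where they stop their \emph{tips}. The two tips may coincide.
\end{itemize}
See Figure~\ref{fig:arrows}. We regard $D=D_m$ as a plane graph. Its
\emph{nodes} are the vertices of $G$ and the tips, and they cut $D$
into \emph{arcs}. The words vertex and edge always refer to $G$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.9,thick,>=stealth]
    \foreach \x in {0,6.5} {
      \begin{scope}[xshift=\x cm]
        \draw (0,0)--(4,0);
        \foreach \p in {(0,0),(4,0),(0.5,-0.75),(2.5,2.25),(3.5,-0.75),(1.5,2.25)}
          \fill \p circle (2pt);
        \node[left] at (0,0) {$e_1$};
        \node[right] at (2.5,2.25) {$e_2$};
        \node[left] at (1.5,2.25) {$e_3$};
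      \end{scope}
    }
    \draw (0.5,-0.75)--(2.5,2.25) (3.5,-0.75)--(1.5,2.25);
    \begin{scope}[xshift=6.5cm]
      \draw[->] (0.5,-0.75)--(1,0);
      \draw[->] (2.5,2.25)--(1,0);
      \draw[->] (3.5,-0.75)--(3,0);
      \draw[->] (1.5,2.25)--(2,1.5);
      \draw[dotted,gray] (2,1.5)--(3,0);
    \end{scope}
  \end{tikzpicture}
  \caption{Left: three pairwise crossing edges. Right: the plane graph
    $D$. The dotted part of $e_3$ is never drawn.}
  \label{fig:arrows}
\end{figure}

The arcs at a node divide its neighborhood into \emph{angles}, each
lying in one face of $D$. Every angle at a vertex is called a
\emph{vertex corner}. A tip lies on exactly two edges, so the earlier
one does not stop there and continues in both directions in $D$. An
arrow that ends at the tip forms two angles with this earlier edge, one
on its left and one on its right. These are called \emph{tip corners}.

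\begin{observation}\label{obs:count}
  If $s$ edges are blocked, then $D$ has $2m$ vertex corners, $4s$ tip
  corners, and at least $m+s-n+2$ faces.
\end{observation}
\begin{proof}
  Every vertex has the same degree in $D$ as in $G$, and each of the
  $2s$ arrows has two tip corners of its own. We drew $m+s$ pieces,
  namely $m-s$ whole edges and $2s$ arrows. Each piece raises the
  number of arcs minus the number of nodes by one: it adds an arc, and
  a new tip adds one node and splits one arc. This difference therefore
  ends at $m+s-n$. By Euler's formula, the number of faces is
  $m+s-n+1+c$, where $c\geq1$ is the number of components of $D$.
\end{proof}

A \emph{turn} of a cycle in $D$ is a node where the cycle changes from
one edge of $G$ to another. Note that every vertex on a cycle is a
turn.

\begin{lemma}\label{lem:cycle}
  If a cycle in $D$ has $a$ turns at vertices and $b$ turns at tips,
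  then $a\geq1$ and $3a+2b\geq8$.
\end{lemma}
\begin{proof}
  The turns cut the cycle into \emph{sides}, each contained in one
  edge. An edge contains no closed curve and two edges do not meet
  twice, so $a+b\geq3$.

  Take a side on the latest edge $e_i$ that the cycle uses. Its two
  neighboring sides were drawn earlier, so both of its ends lie in
  $D_{i-1}$. But we drew no part of $e_i$ between two interior points
  that lie in $D_{i-1}$. Hence one of the two ends is a vertex, and
  $a\geq1$.

  The only pair $(a,b)$ still possible with $3a+2b<8$ is $(1,2)$. In
  that case two sides lie on edges with a common endpoint, and the edge
  of the third side crosses both. This is a fan crossing.
\end{proof}

\section{The upper bounds}
\label{sec:upper}

Give every vertex corner weight $3$ and every tip corner weight $2$.
The \emph{weight} of a face is the total weight of its corners.

\begin{lemma}\label{lem:face}
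  If $D$ has more than one face, then every face has a vertex corner
  and has weight at least~$8$.
\end{lemma}

Before checking this, we use it to count the edges.

\begin{lemma}\label{lem:upper}
  We have $m\leq4n-8$. If all edges are straight, then $m\leq4n-9$.
\end{lemma}
\begin{proof}
  Let $r$ be the number of faces of $D$. If $r=1$, then
  Observation~\ref{obs:count} gives $m\leq n-1\leq4n-9$. So let $r>1$.
  The total weight is $3\cdot2m+2\cdot4s$, and by Lemma~\ref{lem:face}
  and Observation~\ref{obs:count},
  \begin{equation}\label{eq:main}
    6m+8s\;\geq\;8r\;\geq\;8(m+s-n+2).
  \end{equation}
  The terms in $s$ cancel, leaving $m\leq4n-8$.

  Now let the edges be straight. Since $D$ contains a cycle, the convex
  hull of the edges has at least three extreme points. Each is a vertex
  with a corner in the unbounded face, so this face has weight at
  least~$9$. The first inequality in~\eqref{eq:main} is then strict,
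  and $m<4n-8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:face}]
  The boundary of the face contains a cycle. At any turn of this cycle,
  consider the arc of the cycle that belongs to the later of the two
  edges. Both angles next to this arc are corners, because either the
  turn is a vertex or the arc is the end of an arrow. The arc lies on
  the boundary of the face, so one of these angles lies in the face.
  Thus the face has a corner at every turn, and Lemma~\ref{lem:cycle}
  gives the claim.
\end{proof}

\section{Lower bounds and extremal graphs}
\label{sec:lower}

Both constructions start from a plane graph and draw the two diagonals
inside every quadrilateral face. Provided that no pair of vertices is
joined twice, the result is simple and $1$-planar, and hence
fan-crossing free. The first construction is the known one for
$1$-planar graphs~\cite{BSW}, also used in~\cite{CHKK}. The second is a
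variant of the nested triangles of~\cite{CHKK}.

\begin{lemma}\label{lem:curved}
  For $n=8$ and every $n\geq10$, there is a fan-crossing free graph
  with $n$ vertices and $4n-8$ edges.
\end{lemma}
\begin{proof}
  We draw on the sphere and project to the plane at the end. For
  $n=2k+2$ with $k\geq3$, place a cycle $x_1\dots x_{2k}$ on the
  equator. Join the north pole $p$ to the $x_i$ with odd $i$, and the
  south pole $q$ to those with even $i$. This gives $4k$ edges and $2k$
  quadrilateral faces. Their diagonals are $px_i$ for even $i$, $qx_i$
  for odd $i$, and $x_{i-1}x_{i+1}$ for all $i$ (modulo $2k$). As
  $2k\geq6$, these pairs are distinct, and none is already an edge. In
  total we have $8k=4n-8$ edges.

  For $n=2k+3$ with $k\geq4$, we first split $p$ into a vertex $p'$
  joined to $x_1,x_3,x_5$ and a vertex $p''$ joined to
  $x_5,x_7,\dots,x_{2k-1},x_1$. This adds one vertex, two edges, and
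  the face $p'x_1p''x_5$. Its diagonals $p'p''$ and $x_1x_5$ are new,
  since $x_1$ and $x_5$ have distance four on the cycle. So we gain one
  vertex and four edges.
\end{proof}

\begin{lemma}\label{lem:straight}
  For every $n\geq9$, there is a fan-crossing free graph with $n$
  vertices and $4n-9$ straight edges.
\end{lemma}
\begin{proof}
  Write $n=3j+t$ with $j\geq3$ and $t\in\{0,1,2\}$. Let $u_1u_2u_3$ be
  an equilateral triangle centered at the origin. Draw its copies
  scaled by $1,\dots,j$, and join $iu_h$ to $(i+1)u_h$ for $1\leq i<j$
  and $h=1,2,3$. We get $3j$ vertices, $6j-3$ edges, and $3j-3$
  trapezoids. With their diagonals, this makes $4\cdot3j-9$ edges.

  For $1\leq h\leq t$, replace the vertex $2u_h$ by two points very
  close to it, placed symmetrically on the two sides of the segment
  from $u_h$ to $3u_h$. Join both to $u_h$ and $3u_h$, and let each
  take over the triangle edge on its side. This opens a thin rhombus,
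  and the other quadrilaterals remain strictly convex. Counting the
  diagonals of the rhombus, we again gain one vertex and four edges.
  All diagonals are segments inside strictly convex faces, so no pair
  of vertices is joined twice.
\end{proof}

Lemmas~\ref{lem:upper}, \ref{lem:curved}, and~\ref{lem:straight}
together prove Theorem~\ref{thm:main}.

The description of the extremal graphs in~\cite{CHKK} is not part of
the theorem, but it follows quickly because we may choose the order of
the edges.

\begin{lemma}
  If $m=4n-8$, then $G$ consists of a plane graph whose faces are
  quadrilaterals, together with both diagonals of each face.
\end{lemma}
\begin{proof}
  For every order of the edges we have $r>1$ and equality
  in~\eqref{eq:main}. So $D$ is connected and every face has weight
  $8$. Since a face has at least one vertex corner, it has exactly two
  vertex corners and one tip corner.

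  Suppose that an edge $g$ is crossed by two edges $e$ and $f$, and
  start the order with $g,e,f$. Then $g$ and $e$ are drawn in full,
  with four tip corners at their crossing $x$. An arrow of $f$ has its
  tip $y\neq x$ on $g$ or $e$. Walk along this edge from $x$ towards
  $y$, on the side from which the arrow arrives. The face in which we
  start has a tip corner at $x$, and a second one at $y$ or earlier, a
  contradiction.

  Hence $G$ is $1$-planar, $D$ is the whole drawing, and every angle is
  a corner. Each face is thus a triangle spanned by a crossing and an
  uncrossed edge. The four triangles around each crossing form a
  quadrilateral with its two diagonals.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The proof uses the absence of fan crossings only once, in the last
paragraph of the proof of Lemma~\ref{lem:cycle}, to exclude triangles
with exactly one vertex. Triangles with no vertex, which fan-crossing
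free graphs may well contain, are eliminated by the order of drawing
alone. This step works for every simple topological graph, so it may be
useful for other forbidden crossing patterns.

Cheong et al.~\cite{CHKK} also study drawings in which no edge crosses
$k\geq3$ edges with a common endpoint, and bound their number of edges
by $3(k-1)(n-2)$. We have not reproved that separate result. In this
setting $D$ can have triangles with exactly one vertex. Can a good
choice of the order keep their number small enough to recover that
bound, or to improve it?

\end{document}
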